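\documentclass[11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\EF}{\mathbb{E}_{\mathcal{F}}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
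\renewcommand{\Im}{\operatorname{Im}}

\title{Noise sensitivity of eigenvectors beyond mean field:\\ A level-crossing criterion, the Anderson model, and band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, then Bordenave, Lugosi, and Zhivotovskiy, and recently Zhu and Kunisky showed that a small amount of noise destroys the eigenvectors of Wigner-like matrices. Their arguments start from fine spectral estimates for mean-field ensembles. We identify a general mechanism behind this phenomenon, for a class of matrices with arbitrary mean that contains band matrices and the Anderson model on every finite graph. (1)~For Gaussian entries under Ornstein-Uhlenbeck noise, typical eigenvectors are noise sensitive \emph{if and only if} they are delocalized, and any noise much larger than the inverse participation ratio suffices. (2)~More precisely, eigenvectors decorrelate once their eigenvalues sweep past many levels that live in the same place. We also prove a complementary stability theorem. (3)~Under a weak resolvent bound, sensitivity extends to resampling of bounded entries, including discrete ones. (4)~Consequently, absolutely continuous spectrum of the Anderson model implies noise sensitivity in finite volume, and delocalized band matrices have noise threshold $n^{-1+o(1)}$. The proofs of (1) and (2) use no local law, rigidity, or gap estimate.
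\end{abstract}

\tableofcontents

\section{Introduction}

A function of many independent inputs is \emph{noise sensitive}, or \emph{chaotic}, if refreshing a small part of the randomness makes its value unpredictable. For monotone Boolean functions, Benjamini, Kalai, and Schramm \cite{BKS} found a static test for this property: it holds exactly when the sum of the squared influences tends to zero. For eigenvectors of random matrices, our knowledge has consisted of examples.

Chatterjee \cite{Cha} deduced chaos of the top eigenvector of the Gaussian unitary ensemble from superconcentration of the top eigenvalue. Bordenave, Lugosi, and Zhivotovskiy \cite{BLZ} located the threshold for Wigner matrices at $n^{5/3}$ resampled entries, and Bordenave and Lee \cite{BL} treated sparse matrices. Zhu and Kunisky \cite{ZK} proved sensitivity of every eigenvector of a generalized Wigner matrix, and suggested that the phenomenon is universal. Related decorrelation theorems for deformed and for correlated mean-field matrices appear in \cite{CEHK,Kol}.

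The thresholds in \cite{BLZ,ZK} are predicted by a heuristic from \cite{BLZ}. The gradient of an eigenvalue is the projection onto its eigenvector $v$, so noise of strength $t$ moves the eigenvalue by about $(t\|v\|_4^4)^{1/2}$. The eigenvector should be lost when this displacement exceeds the level spacing. The heuristic makes no reference to mean-field structure. It also recalls the proposal of Edwards and Thouless \cite{ET} that extended states can be recognized by their response to perturbations. Physicists have studied this response for eigenvectors near localization transitions \cite{SAK,TVPL}, but we know of no theorem on noise sensitivity for the Anderson model or for band matrices.

\begin{question}\label{q:main}
Which static property of a random matrix makes its eigenvectors noise sensitive, and how much noise is needed?
\end{question}

Outside mean field, this question cannot be asked about an eigenvector of fixed index. If $H$ is diagonal with i.i.d.\ Gaussian entries, its median eigenvalue is superconcentrated and the corresponding eigenvector is chaotic. Yet the eigenbasis never changes; only its labels do. We therefore require the stronger property that an old eigenvector be almost orthogonal to \emph{every} new eigenvector.

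\paragraph{Overview of main results}
First, we show that for Gaussian entries the property sought in Question~\ref{q:main} is delocalization. The inverse participation ratio plays the role of the sum of squared influences. This holds for the Anderson model with any hopping matrix and any disorder strength, including regimes where nothing is known about the spectrum.

Second, we prove the heuristic of \cite{BLZ} in this generality, after one correction: a crossing between two levels must be weighted by how much their eigenvectors occupy the same region. Many such crossings force sensitivity, and their absence gives stability.

Third, we treat discrete resampling. In particular, for any bounded nonconstant potential, absolutely continuous spectrum of the infinite Anderson operator makes the finite-volume eigenvectors noise sensitive.

\paragraph{Overview of proof techniques}
We play two estimates against each other. Concentration of measure shows that a delocalized eigenvector which survives the noise has a very predictable eigenvalue. A differential inequality for the averaged resolvent shows that many states in the same region cannot all have such predictable energies.

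\subsection{Main results}

We work with real symmetric or complex Hermitian $n\times n$ matrices. Let $(U_i)$ be the standard orthonormal basis of this real vector space. It consists of $e_xe_x^*$ and, for $x<y$, of $(e_xe_y^*+e_ye_x^*)/\sqrt2$ and (in the complex case) $\ii(e_xe_y^*-e_ye_x^*)/\sqrt2$. Write $\{x_i,y_i\}$ for the position of $U_i$.

\begin{definition}[Cellular matrix]\label{def:cell}
Partition $[n]$ into sets $B$, called \emph{cells}. Let $s$ be a symmetric matrix with nonnegative entries and row sums at most $1$ that is constant on each product of two cells, and put $s_i=s_{x_iy_i}$. A \emph{cellular matrix} with parameter $\kappa\in(0,1]$ is
\[ H=A+\sum_i\xi_iU_i, \]
where $A$ is an arbitrary deterministic self-adjoint matrix and the $\xi_i$ are independent centered real variables whose variances $\sigma_i^2$ satisfy:
\begin{enumerate}
\item $\sigma_i^2\le s_i$ for all $i$;
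\item $\sigma_i^2\ge\kappa/|B|$ if $x_i$ and $y_i$ lie in the same cell $B$, in which case we write $i\subset B$.
\end{enumerate}
We call $H$ \emph{Gaussian} if the $\xi_i$ are Gaussian, and \emph{$K$-bounded} if $|\xi_i|\le K\sqrt{s_i}$ for all $i$.
\end{definition}

\begin{remark}[Examples]
Singleton cells with $s$ the identity give the Anderson model on any graph, scaled so that the potential has variance one. Cubes of side comparable to the band width give band matrices in any dimension. A single cell gives mean-field matrices with any mean and any variance profile bounded above and below. The Gaussian class is close to the deformed block-Gaussian matrices of \cite{PSSS}.
\end{remark}

\begin{definition}[Noise]
Let $t\in(0,1]$, let $\xi'$ be an independent copy of $\xi$, and set $H^t=A+\sum_i\xi_i^tU_i$. Under \emph{Ornstein-Uhlenbeck (OU) noise}, defined for Gaussian $H$, we take $\xi^t=(1-t)\xi+\sqrt{2t-t^2}\,\xi'$. Under \emph{resampling}, an independent random set $R$ contains each $i$ independently with probability $t$, and $\xi_i^t$ equals $\xi_i'$ for $i\in R$ and $\xi_i$ otherwise.
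\end{definition}

Let $(\lambda_\alpha,v_\alpha)$ be the ordered eigenvalues and an orthonormal eigenbasis of $H$, chosen by any measurable rule, and let $v_\beta^t$ be the eigenvectors of $H^t$. The survival of $v_\alpha$ is measured by
\[ Q_\alpha=\sum_\beta|\langle v_\alpha,v_\beta^t\rangle|^4, \qquad\text{which satisfies}\qquad \max_\beta|\langle v_\alpha,v^t_\beta\rangle|^4\le Q_\alpha\le\max_\beta|\langle v_\alpha,v^t_\beta\rangle|^2. \]
Let $\rho_\alpha(x)$ be the average of $|v_\alpha(y)|^2$ over $y$ in the cell of $x$. The \emph{inverse participation ratio} of $v_\alpha$ is $p_\alpha=\sum_x\rho_\alpha(x)^2$. It lies between $1/n$ and $\|v_\alpha\|_4^4$, and equals the latter for singleton cells. For a compact interval $I$, put
\[ \sQ(t)=\frac1n\EE\sum_{\lambda_\alpha\in I}Q_\alpha,\qquad \sI=\frac1n\EE\sum_{\lambda_\alpha\in I}p_\alpha,\qquad \sI_4=\frac1n\EE\sum_{\lambda_\alpha\in I}\|v_\alpha\|_4^4. \]
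We say that $H$ is \emph{sensitive} on $I$ at noise $t=t(n)$ if $\sQ(t)\to0$, and \emph{stable} if $\frac1n\EE\sum_{\lambda_\alpha\in I}(1-Q_\alpha)\to0$. In asymptotic statements $\kappa$, $K$, and $I$ are fixed. Our rates are expressed through
\[ \ell(u)=\big(\log(e+1/u)\big)^{-1/15}, \]
which tends to zero as $u\to0$.

\subsubsection{Sensitivity is equivalent to delocalization}

\begin{theorem}\label{thm:equiv}
For every Gaussian cellular matrix under OU noise, every compact interval $I$, and every $t\in(0,1]$,
\[ \sI^2\le\sI_4^2\le\sQ(t)\le C\,\ell\left(\frac{(1+|I|)^2\,\sI}{t}\right), \]
where $C$ depends only on $\kappa$. In particular, $H$ is sensitive on $I$ at a fixed $t$ if and only if $\sI\to0$, and it is then sensitive whenever $t\gg\sI$. The lower bound holds for every cellular matrix under resampling as well.
\end{theorem}

The condition $t\gg\sI$ cannot be improved. A direct sum of independent GOE matrices of size $\nu$ has $\sI\asymp1/\nu$ in the bulk, and it is stable for $t\ll1/\nu$ by Corollary~\ref{cor:band} applied to each summand.

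\subsubsection{The level-crossing criterion}

Theorem~\ref{thm:equiv} follows from a finer statement, which applies to any group of eigenvectors, however thin the part of the spectrum they occupy.

\begin{definition}[Local level count]
A \emph{selection} is a set $\sA=\sA(H)\subseteq[n]$ depending measurably on $H$, with \emph{size} $m=\EE|\sA|>0$. We sample a selected eigenvector, and a site from its density, according to
\[ \mathbf E f=\frac1m\EE\sum_{\alpha\in\sA}\sum_x\rho_\alpha(x)f(\alpha,x), \]
and write $\mathbf P$ for the corresponding probability. For $\eta\ge0$, define
\[ \Lambda_\eta=\Lambda_\eta(\alpha,x)=\sum_{\beta\in\sA:\ |\lambda_\beta-\lambda_\alpha|\le\eta}\rho_\beta(x). \]
\end{definition}

If each eigenvector is spread evenly over $1/p$ sites, then $\Lambda_\eta/p$ counts the levels within distance $\eta$ of $\lambda_\alpha$ whose eigenvectors visit $x$. With a single cell and $p=1/n$, it is exactly the number of selected eigenvalues within that distance.

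\begin{theorem}[Many crossings give sensitivity]\label{thm:sens}
Let $H$ be Gaussian and cellular, under OU noise. Let $\sA$ be a selection of size $m$, let $p$ be a number with $p_\alpha\le p$ for all $\alpha\in\sA$, and set
\[ \theta=\mathbf E\min\left\{1,\big(p/\Lambda_{\sqrt{tp}}\big)^{1/2}\right\}. \]
For every selection $\sA'$, of size $m'$,
\[ \EE\sum_{\alpha\in\sA(H)}\ \sum_{\beta\in\sA'(H^t)}|\langle v_\alpha,v^t_\beta\rangle|^4\le C\max\{m,m'\}\,\ell(\theta), \]
where $C$ depends only on $\kappa$. Moreover, if $\diam\sA$ denotes the diameter of $\{\lambda_\alpha:\alpha\in\sA\}$, then
\begin{equation}\label{eq:theta}
\theta^2\le\frac{pn}{m}\left(2+\frac{\EE\diam\sA}{\sqrt{tp}}\right).
\end{equation}
\end{theorem}

Thus the selected eigenvectors decorrelate as soon as $\Lambda_{\sqrt{tp}}/p\to\infty$ in probability.

\begin{theorem}[Few crossings give stability]\label{thm:stab}
Let $H$ be Gaussian and cellular, under either noise. Let $I\subseteq\RR$ be any interval and $\sA=\{\alpha:\lambda_\alpha\in I\}$. Write $I_D$ for the set of points at distance at least $D$ from $\RR\setminus I$. For $0<2\eta\le D$ and an absolute constant $C$,
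\[ \frac1m\EE\sum_{\lambda_\alpha\in I_D}(1-Q_\alpha)\le C\left(\mathbf P(\Lambda_\eta\ge2\Lambda_0)+\frac{t}{\eta^2}\,\mathbf E\Lambda_\eta+\frac t{D^2}\right). \]
\end{theorem}

For $I=\RR$ the last term may be dropped. To see how the two theorems fit together, suppose that all $p_\alpha\le p$ and that there is a local level spacing $\delta$ in the following sense. For $\eta\gg\delta$ we have $\Lambda_\eta/p\to\infty$ in probability, while for $\eta\ll\delta$ we have $\mathbf P(\Lambda_\eta\ge2\Lambda_0)\to0$ and $\mathbf E\Lambda_\eta=O(p)$. Then the transition occurs exactly at $\sqrt{tp}\asymp\delta$, with no logarithmic loss on either side.

\subsubsection{Resampling with general entries}

Write $G(z)=(H-z)^{-1}$ and $\Gamma(z)=\max_{x,y}|G(z)_{xy}|$.

\begin{theorem}\label{thm:resamp}
Let $H$ be cellular and suppose that $t\gg\sI_4$. Then $H$ is sensitive on $I$ under resampling at noise $t$ in each of the following cases.
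\begin{enumerate}
\item[(a)] $H$ is Gaussian or $K$-bounded, all cells have size at least $\nu=\nu(n)$, and
\[ \sup_{E\in I}\|\Gamma(E+\ii t)\|_{L^8}=o(\nu^{1/4}). \]
\item[(b)] $H$ is $K$-bounded, the cells are singletons, and
\[ \lim_{L\to\infty}\limsup_{\delta\to0}\limsup_{n\to\infty}T_n(\delta t,L)=0, \]
where $T_n(\eta,L)=\frac1n\EE\sum_x\sum_{\lambda_\alpha\in I}|v_\alpha(x)|^2\,\One\{|G(\lambda_\alpha+\ii\eta)_{xx}|\ge L\}$.
\end{enumerate}
\end{theorem}

Both hypotheses are upper bounds only. Neither asks the resolvent to concentrate.

\subsubsection{Applications}

\begin{cor}[Anderson model]\label{cor:anderson}
Let $H$ be the Anderson model, with fixed disorder strength and an i.i.d.\ potential of fixed law, on bounded-degree graphs converging locally to an infinite transitive graph. Let $\mu$ be the spectral measure of the infinite operator at a vertex.
\begin{enumerate}
\item If the potential is Gaussian and $\mu$ almost surely has no atom in $I$, then $H$ is sensitive on $I$ under OU noise at every fixed $t$.
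\item If the potential is bounded and nonconstant, and $\mu$ is almost surely absolutely continuous on $I$, then $H$ is sensitive on $I$ under resampling at every fixed $t$.
\end{enumerate}
\end{cor}

At weak disorder, intervals of purely absolutely continuous spectrum exist on regular trees of degree at least three \cite{Kle} and, by the recent preprint \cite{OAI}, on $\ZZ^d$ for $d\ge3$ with a uniform potential. Strong disorder gives the opposite behavior. For potentials with bounded density on boxes of $\ZZ^d$, the eigenfunction correlator bound \cite{AW} then yields $\frac1n\EE\sum_\alpha\|v_\alpha\|_1^2=O(1)$. Since $\|v\|_4^4\ge\|v\|_1^{-2}$ for unit vectors, Theorem~\ref{thm:equiv} rules out sensitivity on any interval containing a positive fraction of the spectrum.

\begin{cor}[Completely delocalized matrices]\label{cor:band}
Let $H$ be Gaussian and cellular, and let $p\ge1/n$. Suppose that, with probability at least $1-1/n$, we have $p_\alpha\le p$ whenever $\lambda_\alpha\in I$. Then $H$ is sensitive on $I$ under OU noise if $t\gg p$, and stable under either noise if $t\ll1/(n^2p)$.

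In particular, let $H$ be the complex Gaussian band matrix whose cells have size $W\ge n^{1/2+c}$, for a fixed $c>0$, and are arranged in a cycle, with entries of variance $1/(3W)$ between equal or adjacent cells and zero elsewhere. Let $I\subset(-2,2)$ and $\epsilon>0$. Under either noise, $H$ is sensitive on $I$ for $t\ge n^{-1+\epsilon}$ and stable for $t\le n^{-1-\epsilon}$.
\end{cor}

So the bulk eigenvectors of this band matrix are lost after resampling $W^{1+o(1)}$ entries, about as many as one row contains.

\begin{cor}[Arbitrary mean-field matrices]\label{cor:mf}
Let $H$ be Gaussian with a single cell, under OU noise. Let $\sA$ be a fixed set of $m$ consecutive indices, with mean spacing $\delta=\EE\diam\sA/m$. Then
\[ \frac1m\EE\sum_{\alpha,\beta\in\sA}|\langle v_\alpha,v_\beta^t\rangle|^4\le C\,\ell\big(m^{-1}+\delta\sqrt{n/t}\big). \]
\end{cor}

This is Theorem~\ref{thm:sens} with $p=1/n$. It allows any mean, and it allows the unnormalized variance profiles proposed for study in \cite{ZK}. For a Gaussian generalized Wigner matrix and $\sA=\{k,\dots,2k\}$ with $n^\epsilon\le k\le n/2$, rigidity \cite{EYY} gives $\delta\asymp n^{-2/3}k^{-1/3}$. The condition $t\gg n\delta^2$ then becomes $t\gg n^{-1/3}k^{-2/3}$, which is the threshold of \cite{ZK} without its subpolynomial factor.

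\subsection{Proof techniques}

Condition on $H^t$, so that its eigenvectors are fixed test vectors and $H$ is a random perturbation of a known matrix. Suppose that a test vector $u$ often has a large overlap with a delocalized eigenvector of $H$. Two likely outcomes of the noise can be coupled so that their difference has matrix elements of order $\eta_0=\sqrt{tp}$ between delocalized vectors. Their eigenvectors are therefore almost orthogonal if the eigenvalues differ by much more than $\eta_0$. Only boundedly many almost orthogonal vectors can overlap $u$. Hence the spectral measure of $u$, \emph{averaged over the noise}, charges some window of length $\eta_0$.

Fermi's golden rule predicts that this averaged measure is spread over a much wider window. We prove a non-perturbative substitute for the rule. Write $\eta G(E+\ii\eta)=X+\ii Y$ with $X$ and $Y$ self-adjoint. The derivative of $\eta^2G$ in a direction $U$ has self-adjoint part $YUY-XUX$, and Bessel's inequality says that its average over the noise is small for most $U$. By positivity, the first term cannot average to zero on vectors whose spectral measure charges the window. It must then be cancelled by the second, so $X$ is large on these vectors. But $X^2=\frac12\eta\,\partial_\eta Y$. The averaged measure must therefore gain mass at every dyadic scale above $\eta_0$, which is impossible over many scales because its total mass is one.

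\paragraph{Comparison with previous techniques}
The arguments of \cite{Cha,BLZ,ZK} bound a fixed-index overlap by the variance of an eigenvalue. The diagonal example above shows that this variance does not distinguish a change of eigenbasis from a relabeling. The arguments of \cite{CEHK} use two-resolvent local laws. Our general results require neither kind of information.

\begin{remark}[Limitations]
Our theorems concern most eigenvectors in a large group, whereas \cite{ZK} treats each eigenvector of its ensembles individually. The rate $\ell$ is surely not optimal. We also do not know whether the resolvent hypotheses in Theorem~\ref{thm:resamp} can be removed when the entries have densities.
\end{remark}

\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools. Sections~\ref{sec:pin} and~\ref{sec:ode} develop the two halves of the argument above, and Section~\ref{sec:OU} combines them for OU noise. Stability is proved in Section~\ref{sec:stab}, the resampling theorem in Section~\ref{sec:resamp}, and the applications in Section~\ref{sec:app}.

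\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm of a vector and the \emph{Frobenius} norm of a matrix, $\preceq$ for the semidefinite order, and $1_B$ for the coordinate projection onto $B$. Constants $C,c>0$ depend only on $\kappa$, except in Sections~\ref{sec:resamp} and~\ref{sec:app}, where they may also depend on $K$ and $I$. We use freely that $\ell(bu^a)$ and $\min\{1,u^a\}$ are $O_{a,b}(\ell(u))$ for $a,b>0$.

Define $\rho_v$ for any unit vector $v$ as we defined $\rho_\alpha$. Applying Bessel's inequality at each position, and using that $s$ has operator norm at most one, gives
\begin{equation}\label{eq:speed}
\sum_i\sigma_i^2|\langle v,U_iw\rangle|^2\le\sum_{x,y}s_{xy}|v(x)|^2|w(y)|^2=\langle\rho_v,s\rho_w\rangle\le\|\rho_v\|\|\rho_w\|.
\end{equation}
For $\eta=\Im z>0$, the Ward identity $\|Ge_x\|^2=\|G^*e_x\|^2=\Im G_{xx}/\eta$ gives
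\begin{equation}\label{eq:ward}
|\partial_zG_{xy}|=|(G^2)_{xy}|\le\eta^{-1}(\Im G_{xx}\Im G_{yy})^{1/2}.
\end{equation}

\subsection{Noise operators}

Under both noises the pair $(H,H^t)$ is exchangeable. Let $\sF$ be the $\sigma$-algebra generated by $H^t$ (and $R$, under resampling), and write $\EF=\EE[\,\cdot\mid\sF]$. Under OU noise, conditionally on $\sF$,
\begin{equation}\label{eq:cond}
H=A'+\sqrt\tau\sum_i\sigma_ig_iU_i,\qquad\tau=2t-t^2\in[t,2t],
\end{equation}
where $A'$ is fixed and $g$ is a standard Gaussian vector. Under resampling, $\EF$ acts on functions of $\xi$ by averaging over $(\xi_i)_{i\in R}$. Let $\EE_i$ denote averaging over $\xi_i$ alone.

\begin{lemma}\label{lem:noise}
Let $F=F(H)$ be square integrable, with values in a finite-dimensional Hilbert space.
\begin{enumerate}
\item[(a)] Under either noise, $\EE\langle F(H),F(H^t)\rangle\ge\|\EE F\|^2$.
\item[(b)] If $H$ is Gaussian and $F$ is Lipschitz, then under either noise $\EE\|F(H)-F(H^t)\|^2\le2t\,\EE\sum_i\sigma_i^2\|\partial_{\xi_i}F\|^2$.
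\item[(c)] Under resampling, both $\EE\sum_i\|\EF(F-\EE_iF)\|^2$ and $\EE\sum_{i:\sigma_i>0}\sigma_i^{-2}\|\EF\EE_i[\xi_iF]\|^2$ are at most $t^{-1}\EE\|F\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\sum_SF_S$ be the Efron-Stein decomposition. The resampling operator multiplies $F_S$ by $(1-t)^{|S|}$, and the OU operator multiplies a Hermite polynomial of degree $k$ by $(1-t)^k$. This gives (a). A Hermite polynomial of degree $k$ involves at most $k$ variables, and $1-(1-t)^k\le tk$, which gives (b). Finally, under resampling $\EF F=\sum_{S\cap R=\emptyset}F_S$. By orthogonality, both sums in (c) are at most $\sum_{S\ne\emptyset}|S|(1-t)^{|S|-1}\EE\|F_S\|^2$, and $kt(1-t)^{k-1}\le1$.
\end{proof}

\subsection{Transport inequalities}

\begin{lemma}\label{lem:transport}
Let $\xi$ be a random vector with independent coordinates, and let $\zeta$ have the law of $\xi$ conditioned on an event of probability at least $\gamma$.
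\begin{enumerate}
\item[(a)] \emph{(Talagrand \cite{Tal})} If $\xi$ is standard Gaussian, there is a coupling with $\EE\|\xi-\zeta\|^2\le2\log(1/\gamma)$.
\item[(b)] \emph{(Marton \cite{Mar})} In general, there is a coupling with
\[ \EE\sum_i\big(\PP(\xi_i\ne\zeta_i\mid\xi)^2+\PP(\xi_i\ne\zeta_i\mid\zeta)^2\big)\le2\log(1/\gamma). \]
\end{enumerate}
\end{lemma}

We need a single coupling to control both terms in (b), so we recall its construction in Appendix~\ref{app:marton}.

\section{Surviving eigenvectors have predictable eigenvalues}\label{sec:pin}

In this section $H$ is Gaussian or $K$-bounded, with the convention $K=1$ in the Gaussian case. Fix $\eta_0>0$, and let $J$ range over the \emph{windows} $[k\eta_0,(k+1)\eta_0)$, $k\in\ZZ$. For a selection $\sA$ of size $m$, define
\[ P_J=\sum_{\alpha\in\sA:\ \lambda_\alpha\in J}v_\alpha v_\alpha^*,\qquad M_J=\EF P_J,\qquad\sC=\EE\sum_J\Tr M_J^3. \]
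Then $0\preceq M_J\preceq1$ and $\EE\sum_J\Tr M_J=m$. Put $a_i(v)=|v(x_i)|^2+|v(y_i)|^2$. We call an index $\alpha$ \emph{slow} if
\begin{equation}\label{eq:slow}
tp_\alpha\le\eta_0^2\quad\text{(OU noise)},\qquad K^2\sum_{i\in R}s_i\,a_i(v_\alpha)^2\le\eta_0^2\quad\text{(resampling)}.
\end{equation}

\begin{prop}\label{prop:pin}
For every selection $\sA'$, of size $m'$,
\[ \EE\sum_{\alpha\in\sA(H)\text{ slow}}\ \sum_{\beta\in\sA'(H^t)}|\langle v_\alpha,v_\beta^t\rangle|^4\le C\,(m')^{14/15}\,\sC^{1/15}. \]
\end{prop}

\begin{proof}
For an $\sF$-measurable unit vector $u$, let
\[ q=q(u)=\EF\max_{\alpha\in\sA\text{ slow}}|\langle u,v_\alpha\rangle|^2,\qquad b=\sup_J\langle u,M_Ju\rangle, \]
where an empty maximum is zero. We claim that
\begin{equation}\label{eq:pin}
q^5\le Cb.
\end{equation}
Given this, $q(u)^{15}\le C\sum_J\langle u,M_J^3u\rangle$ by Jensen's inequality, so $\EE\sum_\beta q(v_\beta^t)^{15}\le C\sC$. The left side in the proposition is at most $\EE\sum_{\beta\in\sA'(H^t)}q(v_\beta^t)$, and H\"older's inequality completes the proof.

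To prove \eqref{eq:pin}, we work conditionally on $\sF$ and assume $q>0$. The event $\sE$ that the maximum is at least $q/2$ has probability at least $q/2$. On $\sE$, choose a maximizing eigenpair $(\lambda,w)$, with the phase of $w$ fixed so that $\langle u,w\rangle\ge\sqrt{q/2}$. For every window, $\PP(\sE,\lambda\in J)\le2b/q$.

\emph{Step 1: Separated events.} Let $N=\lceil8/q\rceil$ and $\gamma=q/(4N)\ge q^2/36$. Suppose that a positive integer $D$ satisfies
\begin{equation}\label{eq:suppose}
(D+1)\cdot2b/q\le\gamma.
\end{equation}
Scan the windows from left to right. Collect windows until the event that $\sE$ occurs with $\lambda$ in their union has probability at least $\gamma$, then skip $D$ windows, and repeat. Each round uses probability at most $2\gamma$, and $2\gamma N\le\PP(\sE)$, so we can complete $N$ rounds. This gives events $\sE_1,\dots,\sE_N\subseteq\sE$, each of probability at least $\gamma$, on which the values of $\lambda$ are mutually separated by at least $D\eta_0$.

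\emph{Step 2: Coupling.} Let $H_j$ have the law of $H$ conditioned on $\sE_j$, and let $(\lambda^j,w_j)$ be its chosen eigenpair. Couple the noise variables of each $H_j$ to one unconditioned sample by Lemma~\ref{lem:transport}, independently over $j$ given that sample. We show that, for $j\ne l$,
\begin{equation}\label{eq:couple}
\EE|\langle w_j,(H_j-H_l)w_l\rangle|\le C\eta_0\sqrt{\log(1/\gamma)}.
\end{equation}
Under OU noise, \eqref{eq:speed}, \eqref{eq:cond}, and \eqref{eq:slow} bound the matrix element by $\sqrt2\,\eta_0\|g^j-g^l\|$, where $g^j$ is the standardized noise of $H_j$. So \eqref{eq:couple} follows from Lemma~\ref{lem:transport}(a). The same argument works for resampled Gaussian entries, using $|\langle w_j,U_iw_l\rangle|^2\le a_i(w_j)a_i(w_l)$ and Cauchy-Schwarz.

For bounded entries, the matrix element is at most
\[ \sum_{i\in R}K\sqrt{s_i}\,\big(a_i(w_j)+a_i(w_l)\big)\One\{\xi_i^j\ne\xi_i^l\}. \]
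The vector $w_j$ is a function of $\xi^j$. By \eqref{eq:slow}, the terms containing it have expectation at most $\eta_0(\EE\sum_i\PP(\xi_i^j\ne\xi_i^l\mid\xi^j)^2)^{1/2}$. If $\xi$ is the unconditioned sample, then
\[ \PP(\xi_i^j\ne\xi_i^l\mid\xi^j)\le\PP(\xi_i^j\ne\xi_i\mid\xi^j)+\EE\big[\PP(\xi_i^l\ne\xi_i\mid\xi)\mid\xi^j\big]. \]
Jensen's inequality and Lemma~\ref{lem:transport}(b) give the required bound. The terms containing $w_l$ are symmetric.

\emph{Step 3: Almost orthogonality.} The matrix element in \eqref{eq:couple} equals $(\lambda^j-\lambda^l)\langle w_j,w_l\rangle$. Testing $\sum_jw_j$ against $u$, we obtain
\[ \frac{N^2q}2\le\EE\Big\|\sum_jw_j\Big\|^2\le N+\frac{CN^2\sqrt{\log(1/\gamma)}}D. \]
Since $1/N\le q/8$ and $\sqrt{\log(1/\gamma)}\le C/q$, this forces $D\le C_1q^{-2}$ for an absolute constant $C_1$. Thus \eqref{eq:suppose} fails for $D=\lfloor C_1q^{-2}\rfloor+1$, which gives \eqref{eq:pin}.
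\end{proof}

\section{A differential inequality for the averaged resolvent}\label{sec:ode}

It remains to bound $\sC$. The next lemma is the reason for the lower bound on variances within cells: it prevents the fluctuations of a random matrix from cancelling the contribution of its mean.

\begin{lemma}\label{lem:pos}
Let $Z$ be a square integrable random $n\times k$ matrix, $k\le n$, over the real or complex field. For self-adjoint $k\times k$ matrices $U$ over the same field, set $T_Z(U)=\EE[ZUZ^*]$. Let $\|T_Z\|^2=\sum_U\|T_Z(U)\|^2$, summed over an orthonormal basis of such matrices. Then
\[ \tfrac13\|\EE Z\|^2\le\|T_Z\|\le\EE\|Z\|^2. \]
\end{lemma}

\begin{proof}
For deterministic $Z$ we have $\|T_Z\|\le\|Z\otimes\overline Z\|=\|Z\|^2$, and the upper bound follows by convexity. For the lower bound, change orthonormal bases on both sides so that $\EE Z$ is diagonal with entries $d_1,\dots,d_k\ge0$. With $j,l$ ranging over $[k]$, direct expansion gives
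\begin{multline*}
\sum_{j\ne l}d_jd_l\Re T_Z(e_je_l^*+e_le_j^*)_{jl}+\sum_{j,l}d_jd_l\,T_Z(e_le_l^*)_{jj}\\
=\EE\Big|\sum_jd_jZ_{jj}\Big|^2+\sum_{j<l}d_jd_l\,\EE|Z_{jl}+Z_{lj}|^2\ \ge\ \|d\|^4.
\end{multline*}
By Cauchy-Schwarz, the left side is at most $(\sqrt2+1)\|d\|^2\|T_Z\|$.
\end{proof}

Choose a point $E_J$ in each window. For $\eta\ge\eta_0$, let $G_J=G(E_J+\ii\eta)$ and write $\eta G_J=X_J+\ii Y_J$, where
\[ X_J=\frac{\eta(H-E_J)}{(H-E_J)^2+\eta^2},\qquad Y_J=\frac{\eta^2}{(H-E_J)^2+\eta^2}. \]
These matrices commute with $P_J$, and
\begin{equation}\label{eq:XY}
X_J^2+Y_J^2=Y_J,\qquad X_J^2=\tfrac12\eta\,\partial_\eta Y_J,\qquad\tfrac12P_J\preceq Y_JP_J\preceq Y_J\preceq1.
\end{equation}
Fix a normalization $\bar m\ge m$. For quantities indexed by a window and a cell, write $\Sigma[\,\cdot\,]=\bar m^{-1}\EE\sum_{J,B}(\,\cdot\,)$. Define
\begin{align*}
h(\eta)&=\frac1{\bar m}\EE\sum_J\Tr(M_J^2Y_J),& y_{J,B}&=\|M_J\,\EF[Y_J]1_B\|,\\
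r_{J,B}&=\EF\|M_JX_J1_B\|^2,& k_{J,B}&=\eta^2\Big(\sum_{i\subset B}\|M_J\,\EF[G_JU_iG_J]M_J\|^2\Big)^{1/2}.
\end{align*}

\begin{prop}\label{prop:key}
The function $h$ is smooth and nondecreasing with values in $[0,1]$, and $\sC\le2\bar m\,h(\eta_0)$. Moreover,
\begin{equation}\label{eq:key}
h\le\Sigma\big[\|M_J1_B\|\,y\big],\qquad\Sigma[y^2]\le1,\qquad\Sigma[r]=\tfrac12\eta h',\qquad y_{J,B}^2\le3(r_{J,B}+k_{J,B}).
\end{equation}
\end{prop}

\begin{proof}
By the spectral theorem, $h(\eta)$ is the integral of $u\mapsto\eta^2/(u^2+\eta^2)$ against a positive measure of mass $\bar m^{-1}\EE\sum_J\Tr M_J^2\le1$. Since $\sC=\EE\sum_J\Tr(M_J^2P_J)$, the bound on $\sC$ follows from \eqref{eq:XY}. The first relation in \eqref{eq:key} is Cauchy-Schwarz on each cell, and the next two follow from \eqref{eq:XY}.

For the last relation, note that the self-adjoint part of $\eta^2G_JU_iG_J$ is $X_JU_iX_J-Y_JU_iY_J$. View $M_JY_J1_B$ and $M_JX_J1_B$ as $n\times|B|$ matrices and work conditionally on $\sF$. Then $\|T_{M_JY_J1_B}-T_{M_JX_J1_B}\|\le k_{J,B}$. Apply the lower bound of Lemma~\ref{lem:pos} to the first map and the upper bound to the second.
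\end{proof}

When the error $k$ is small, \eqref{eq:key} leads to a Riccati inequality. A solution of such an inequality can stay bounded for a long time only if it starts small.

\begin{lemma}\label{lem:ode}
Let $\delta\in(0,1]$, and suppose that
\[ h^2\le C_0\big(\eta h'+\delta(\eta/\eta_0)^2\big)\qquad\text{for }\eta_0\le\eta\le\delta^{-1/4}\eta_0. \]
Then $\sC\le C_1\bar m\,\ell(\delta)^{15}$, where $C_1$ depends only on $C_0$.
\end{lemma}

\begin{proof}
On the stated range, $\delta(\eta/\eta_0)^2\le\sqrt\delta$. If $h(\eta_0)^2\le2C_0\sqrt\delta$, we are done. Otherwise monotonicity gives $h^2\le2C_0\eta h'$ on the whole range. Integrating $h'/h^2$ yields $1/h(\eta_0)\ge\log(1/\delta)/(8C_0)$. Together with $h\le1$, this proves the claim.
\end{proof}

\section{Sensitivity under Ornstein-Uhlenbeck noise: Proofs of Theorems~\ref{thm:sens} and~\ref{thm:equiv}}\label{sec:OU}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
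Take $\eta_0=\sqrt{tp}$ and $\bar m=m$. Every selected index is slow, so by Proposition~\ref{prop:pin} the main bound will follow from $\sC\le Cm\,\ell(\theta)^{15}$.

\emph{Step 1: Passing to fixed windows.} Put
\[ \mu_{J,B}=\|P_J1_B\|^2,\qquad\psi_B(u)=\min\{1,\sqrt{p|B|/u}\},\qquad\theta_0=\Sigma[\mu\,\psi_B(\mu)], \]
and note that $\Sigma[\mu]=1$. Let $\mu^*_{J,B}$ be the sum of $\mu_{J',B}$ over $J'=J$ and its two neighbors. For selected $\lambda_\alpha\in J$ and $x\in B$, we have $\mu_{J,B}\le|B|\Lambda_{\eta_0}(\alpha,x)\le\mu^*_{J,B}$. Hence
\[ \Sigma[\mu\,\psi_B(\mu^*)]\le\theta\le\theta_0. \]
Let $\epsilon\in(0,1]$. The terms with $\mu<\epsilon\mu^*$ contribute at most $3\epsilon$ to $\theta_0$, and the others contribute at most $\epsilon^{-1/2}\theta$. Choosing $\epsilon=\theta^{2/3}$ gives $\theta_0\le4\theta^{2/3}$.

Also, Cauchy-Schwarz gives $\theta_0^2\le p\,\Sigma[\,|B|\One\{P_J\ne0\}]$. At most $2+\diam\sA/\eta_0$ windows have $P_J\ne0$, which proves \eqref{eq:theta}.

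\emph{Step 2: Bounding the error.} Gaussian integration by parts in \eqref{eq:cond} gives
\[ \EF[g_iG_J]=-\sqrt\tau\,\sigma_i\,\EF[G_JU_iG_J]. \]
The $g_i$ are orthonormal, and $\sigma_i^2\ge\kappa/|B|$ for $i\subset B$. By Bessel's inequality,
\[ \sum_B\frac{k_{J,B}^2}{|B|}\le\frac{\eta^4}{\kappa t}\sum_i\|\EF[g_iM_JG_JM_J]\|^2\le\frac{\eta^4}{\kappa t}\EF\|M_JG_JM_J\|^2\le\frac{\eta^2}{\kappa t}\Tr M_J. \]
Thus $\Sigma[k^2/|B|]\le\eta^2/(\kappa t)$.

\emph{Step 3: The differential inequality.} By convexity, $\|M_J1_B\|\le a_{J,B}+b_{J,B}$, where
\[ a=\EF\big[\sqrt\mu\,\One\{\mu>p|B|\}\big],\qquad b=\EF\big[\sqrt\mu\,\One\{\mu\le p|B|\}\big]. \]
These satisfy $\Sigma[a\sqrt{|B|}\,]\le\theta_0/\sqrt p$, $\Sigma[a^2]\le1$, and $\Sigma[b^2]\le\theta_0$. H\"older's inequality gives
\[ \Sigma[a\sqrt k\,]\le\Sigma\big[a\sqrt{|B|}\,\big]^{1/2}\,\Sigma[a^2]^{1/4}\,\Sigma\big[k^2/|B|\big]^{1/4}\le C(\theta_0\eta/\eta_0)^{1/2}. \]
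By \eqref{eq:key},
\[ h\le\Sigma[by]+\sqrt3\,\Sigma[a\sqrt r\,]+\sqrt3\,\Sigma[a\sqrt k\,]\le\sqrt{\theta_0}+C\sqrt{\eta h'}+C(\theta_0\eta/\eta_0)^{1/2}. \]
So $h^2\le C(\eta h'+\theta_0\eta/\eta_0)$ for all $\eta\ge\eta_0$. Lemma~\ref{lem:ode} and Step 1 give $\sC\le Cm\,\ell(\theta_0)^{15}\le Cm\,\ell(\theta)^{15}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
For the lower bound, let $\Psi(H)=\sum_{\lambda_\alpha\in I}(v_\alpha v_\alpha^*)^{\otimes2}$. By Lemma~\ref{lem:noise}(a), under either noise,
\[ n\sQ(t)\ge\EE\langle\Psi(H),\Psi(H^t)\rangle\ge\|\EE\Psi\|^2\ge\sum_x\Big(\EE\sum_{\lambda_\alpha\in I}|v_\alpha(x)|^4\Big)^2\ge n\sI_4^2. \]

For the upper bound, put $u=(1+|I|)^2\sI/t$. We may assume $0<u\le1$. Let $p=\sI/\sqrt u\le1$ and $\sA=\{\alpha:\lambda_\alpha\in I,\ p_\alpha\le p\}$. By Markov's inequality, the indices outside $\sA$ contribute at most $\sqrt u$ to $\sQ(t)$. If $\EE|\sA|\le u^{1/8}n$, we are done. Otherwise \eqref{eq:theta} gives
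\[ \theta^2\le u^{-1/8}\cdot2(1+|I|)\sqrt{p/t}=2u^{1/8}, \]
and we apply Theorem~\ref{thm:sens} with $\sA'=[n]$.
\end{proof}

\section{Stability below the crossing scale: Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

We show that a smoothed spectral window changes little under the noise. If a single eigenvector dominates that window on some cell, then this eigenvector changes little as well.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The diagonal entries have densities, so the spectrum is almost surely simple and $\Lambda_0=\rho_\alpha(x)$. Let $f_E(\lambda)=(1-2|\lambda-E|/\eta)_+$. All integrals below are over $E\in I_{D-\eta/2}$. For such $E$ the support of $f_E$ lies in $I_{D/2}$. Also $\int f_E(\lambda)^2dE\le\eta/3$, with equality for $\lambda\in I_D$. Write $F=f_E(H)$ and $F^t=f_E(H^t)$.

Fix a cell $B$. Among the indices with $f_E(\lambda_\alpha)>0$, let $\alpha_*$ maximize $\|1_Bv_\alpha\|$. Set $\Pi=v_{\alpha_*}v_{\alpha_*}^*$, or $\Pi=0$ if there is no such index, and put
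\[ \delta_{E,B}=\|(1-\Pi)F1_B\|^2=\sum_{\alpha\ne\alpha_*}f_E(\lambda_\alpha)^2\|1_Bv_\alpha\|^2. \]
Every index contributing to this sum has $\Lambda_\eta\ge2\Lambda_0$ on $B$. Therefore
\begin{equation}\label{eq:nondom}
\frac3\eta\int\EE\sum_B\delta_{E,B}\,dE\le m\,\mathbf P(\Lambda_\eta\ge2\Lambda_0).
\end{equation}
Define $\Pi^t$ and $\delta^t_{E,B}$ in the same way from $H^t$. We have $1-Q_{\alpha_*}\le2\|(1-\Pi^t)v_{\alpha_*}\|^2$ and $\Pi F=-(1-\Pi)F+(F-F^t)+F^t$. It follows that
\begin{align*}
\sum_\alpha f_E(\lambda_\alpha)^2\|1_Bv_\alpha\|^2(1-Q_\alpha)&\le\delta_{E,B}+2\|(1-\Pi^t)\Pi F1_B\|^2\\
&\le7\delta_{E,B}+6\delta^t_{E,B}+6\|(F-F^t)1_B\|^2.
\end{align*}
Sum over $B$, integrate over $E$, and use \eqref{eq:nondom}. It remains to bound $\eta^{-1}\int\EE\|F-F^t\|^2dE$.

The map $H\mapsto f_E(H)$ is Lipschitz. Almost surely its derivative satisfies
\[ \|\partial_{\xi_i}F\|^2=\sum_{\alpha,\beta}f_E[\lambda_\alpha,\lambda_\beta]^2|\langle v_\alpha,U_iv_\beta\rangle|^2, \]
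where $f_E[\cdot,\cdot]$ is the divided difference. The quantity $\eta^{-1}\int f_E[\lambda,\lambda']^2dE$ is at most $C/((\lambda-\lambda')^2+\eta^2)$, and it vanishes unless $\lambda$ or $\lambda'$ lies in $I_{D/2}$. Lemma~\ref{lem:noise}(b) and \eqref{eq:speed} thus give
\[ \frac1\eta\int\EE\|F-F^t\|^2dE\le Ct\,\EE\sum_{\lambda_\alpha\in I_{D/2}}\sum_\beta\frac{\langle\rho_\alpha,s\rho_\beta\rangle}{(\lambda_\alpha-\lambda_\beta)^2+\eta^2}. \]
Since $\sum_\beta\rho_\beta(x)=1$, the terms with $\lambda_\beta\notin I$ contribute at most $Ctm/D^2$. For the others, let $\varrho_k$ be the sum of $\rho_\alpha$ over $\lambda_\alpha\in I\cap[k\eta,(k+1)\eta)$. They contribute at most
\[ \frac{Ct}{\eta^2}\,\EE\sum_{k,l}\frac{\|\varrho_k\|\|\varrho_l\|}{1+(k-l)^2}\le\frac{Ct}{\eta^2}\,\EE\sum_k\|\varrho_k\|^2\le\frac{Ct}{\eta^2}\,m\,\mathbf E\Lambda_\eta.\qedhere \]
\end{proof}

\section{Sensitivity under resampling: Proof of Theorem~\ref{thm:resamp}}\label{sec:resamp}

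Fix $\epsilon\in(0,1/2)$, and take $\eta_0=\epsilon t$, $\sA=\{\alpha:\lambda_\alpha\in I\}$, and $\bar m=n$. We sum only over the at most $C/\eta_0$ windows that meet $I$, and choose $E_J\in J\cap I$.

The set $R$ is independent of $H$, and $\sum_is_ia_i(v)^2\le C\|v\|_4^4$. By Markov's inequality, the expected number of selected indices that are not slow is at most $Cnt\sI_4/\eta_0^2=o(n)$. Proposition~\ref{prop:pin} gives $\sQ(t)\le C(\sC/n)^{1/15}+o(1)$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\ \sC/n=0.
\end{equation}

\subsection{Small entries}

In case (a), we replace Gaussian integration by parts with a resolvent expansion. Let $\eta_0\le\eta\le t$. By \eqref{eq:ward}, $\Gamma(E+\ii\eta)\le(t/\eta)\Gamma(E+\ii t)$. So for large $n$, uniformly in $J$ and $\eta$,
\begin{equation}\label{eq:gamma}
\|\Gamma(E_J+\ii\eta)\|_{L^8}^4\le\epsilon\nu\le\nu\eta/t.
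\end{equation}
Fix $J$ and $i\subset B$, and write $G=G_J$. Replace $\xi_i$ by a new independent copy $\tilde\xi_i=\xi_i+\Delta$, and mark the resulting quantities with a tilde. Then
\[ \tilde G=G-\Delta\,GU_iG+\Delta^2\,GU_i\tilde GU_iG. \]
Multiplying by $\tilde\xi_i$ and averaging over it gives
\[ \EE_i[\xi_iG]+\sigma_i^2GU_iG=\EE_{\tilde\xi_i}\big[\tilde\xi_i\Delta^2GU_i\tilde GU_iG\big]. \]
The Ward identity gives $\|GU_i\tilde GU_iG\|\le C\Gamma\tilde\Gamma/\eta$. Also $\|\xi_i\|_{L^{12}}\le C|B|^{-1/2}$, because $s_i\le1/|B|$. By H\"older's inequality, the right side has mean square norm at most $C|B|^{-3}\|\Gamma\|_{L^8}^4/\eta^2$.

We divide by $\sigma_i^2\ge\kappa/|B|$ and sum over $i\subset B$ and over the at most $n/\nu$ cells. Lemma~\ref{lem:noise}(c) and \eqref{eq:gamma} yield
\[ \EE\sum_B\sum_{i\subset B}\sigma_i^2\|\EF[G_JU_iG_J]\|^2\le\frac2t\,\EE\|G_J\|^2+\frac{Cn}{t\eta}. \]
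Since $\sum_J\|G_J\|^2\le Cn/(\eta\eta_0)$, it follows that $\Sigma[k^2/|B|]\le C\eta^3/(t\eta_0)$. As $\Sigma[\,|B|\,]\le C/\eta_0$, Cauchy-Schwarz gives $\Sigma[k]\le C\sqrt\epsilon\,(\eta/\eta_0)^{3/2}$. Finally, \eqref{eq:key} and $\Sigma[\|M_J1_B\|^2]\le1$ give
\[ h^2\le\Sigma[y^2]\le\tfrac32\eta h'+C\sqrt\epsilon\,(\eta/\eta_0)^{3/2}. \]
Lemma~\ref{lem:ode} with $\delta=\sqrt\epsilon$ proves \eqref{eq:goal}.\qed

\subsection{Diagonal disorder}

In case (b), one entry can change the resolvent by order one, so we cannot expand. We use the exact rank-one formula instead, as is customary for random Schr\"odinger operators \cite{SW}. Changing a diagonal entry multiplies a column of $G$ by a non-real number. This rotates $Y$ into $X$, and again forces $X$ to be large wherever $Y$ is.

Fix $L\ge2$ and let $\epsilon t\le\eta\le\sqrt\epsilon\,t$. Call a pair $(J,x)$ \emph{good} if $|(G_J)_{xx}|\le L$ and $\Im(G_J)_{xx}\ge1/L$, and \emph{bad} otherwise. Put $b(\eta)=\frac1n\EE\sum_{\text{bad}}(P_J)_{xx}$. By \eqref{eq:XY},
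\[ \Tr(M_J^2P_J)\le2\Tr(P_JM_J^2Y_J)\le2\sum_x(P_J)_{xx}^{1/2}\|M_JY_Je_x\|. \]
Both $\EE\sum_{J,x}(P_J)_{xx}$ and $\EE\sum_{J,x}\|M_JY_Je_x\|^2$ are at most $n$. Applying Cauchy-Schwarz to good and bad pairs separately gives
\begin{equation}\label{eq:split}
(\sC/n)^2\le8b(\eta)+\frac8n\EE\sum_{\text{good}}\|M_JY_Je_x\|^2.
\end{equation}

\emph{Good pairs.} Fix $(J,x)$ and drop the subscript $J$. Write $\xi_x$ for the coefficient of $e_xe_x^*$. Let $M_x=\EF\EE_xP$, which does not depend on $\xi_x$. Replace $\xi_x$ by a new independent copy $\xi_x+\Delta$, marking the result with a tilde. With $\omega=(1+\Delta G_{xx})^{-1}$, the resolvent identity gives $\tilde Ge_x=\omega Ge_x$ and $\tilde G^*e_x=\bar\omega G^*e_x$. Hence
\begin{equation}\label{eq:rotate}
\tilde Xe_x=(\Re\omega)Xe_x-(\Im\omega)Ye_x.
\end{equation}
Conditionally on $H$ and $R$, we have $|\Delta|\le2K$ and $\EE\Delta^2\ge\kappa$, so $|\Delta|\ge c$ with probability at least $c$. If this happens and the pair is good, then
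\[ |\omega|\le CL,\qquad|\Im\omega|\ge cL^{-3},\qquad|G_{xx}|,\ |\tilde G_{xx}|\le L':=CL^2. \]
Apply $M_x$ to \eqref{eq:rotate}. Since $(M_x,G)$ and $(M_x,\tilde G)$ have the same law, we get
\[ \EE\big[\|M_xYe_x\|^2;\ \text{good}\big]\le C_L\,\EE\big[\|M_xXe_x\|^2;\ |G_{xx}|\le L'\big], \]
where $C_L$ may depend on $L$. On both events, $\|Xe_x\|^2+\|Ye_x\|^2=\eta\Im G_{xx}\le L'\eta$. We may therefore replace $M_x$ by $M$ on both sides, at the cost of a constant factor and an additive error $C_L\eta\,\EE\|M-M_x\|^2$. By Lemma~\ref{lem:noise}(c), $\sum_x\EE\|M-M_x\|^2\le t^{-1}\EE\Tr P$. Summing over $J$ and $x$, and using $\Sigma[r]=\frac12\eta h'$, we obtain
\begin{equation}\label{eq:good}
\frac1n\EE\sum_{\text{good}}\|M_JY_Je_x\|^2\le C_L(\eta h'+\eta/t).
\end{equation}

\emph{Bad pairs.} By \eqref{eq:ward}, moving $\Re z$ by at most $\eta$ changes $|G_{xx}|$ and $\Im G_{xx}$ by a factor of at most $e<3$. If $(J,x)$ is bad and $\lambda_\alpha\in J$, then either $|G(\lambda_\alpha+\ii\eta)_{xx}|\ge L/3$ or $\Im G(\lambda_\alpha+\ii\eta)_{xx}\le3/L$. In the second case, the spectral measure of $e_x$ gives mass at most $6\eta/L$ to any interval of length $\eta$ containing $\lambda_\alpha$. Covering $I$ by $C/\eta$ intervals of that length gives
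\begin{equation}\label{eq:bad}
b(\eta)\le T_n(\eta,L/3)+C/L.
\end{equation}

\emph{Averaging over scales.} Insert \eqref{eq:good} and \eqref{eq:bad} into \eqref{eq:split}, and average over $\log\eta$ uniformly for $\eta\in[\epsilon t,\sqrt\epsilon\,t]$. Since $0\le h\le1$, the average of $\eta h'$ is at most $2/\log(1/\epsilon)$. By Fatou's lemma applied to $1-T_n$,
\[ \limsup_{n\to\infty}(\sC/n)^2\le8\sup_{\delta\le\sqrt\epsilon}\limsup_{n\to\infty}T_n(\delta t,L/3)+\frac CL+C_L\left(\frac1{\log(1/\epsilon)}+\sqrt\epsilon\right). \]
Letting $\epsilon\to0$ and then $L\to\infty$ proves \eqref{eq:goal}.\qed

\section{Applications: Proofs of Corollaries~\ref{cor:anderson} and~\ref{cor:band}}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:anderson}]
Let $\mu_n$ be the spectral measure of $H$ at a uniformly random vertex. Finitely supported vectors form a core for the infinite operator. Local convergence therefore implies that $\mu_n\to\mu$ in distribution, for the weak topology on probability measures.

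The functional $\pi\mapsto\sum_{a\in I}\pi(\{a\})^2$ is bounded and upper semicontinuous, being the $\pi\otimes\pi$ measure of a closed set. In both parts, then,
\[ \limsup_{n\to\infty}\sI_4\le\limsup_{n\to\infty}\EE\sum_{a\in I}\mu_n(\{a\})^2\le\EE\sum_{a\in I}\mu(\{a\})^2=0. \]
Part 1 now follows from Theorem~\ref{thm:equiv}.

For part 2, let $S_\pi$ be the Stieltjes transform of $\pi$. Weak convergence of measures implies uniform convergence of their transforms on $I+\ii\eta$ for fixed $\eta>0$. Thus $\pi\mapsto\pi\{a\in I:|S_\pi(a+\ii\eta)|\ge L\}$ is also upper semicontinuous, and
\[ \limsup_{n\to\infty}T_n(\eta,L)\le\EE\,\mu\{a\in I:|S_\mu(a+\ii\eta)|\ge L\}. \]
The boundary value $S_\mu(a+\ii0)$ exists and is finite for Lebesgue-almost every $a$, hence for $\mu$-almost every $a\in I$. The right side therefore vanishes when we let $\eta\to0$ and then $L\to\infty$. Theorem~\ref{thm:resamp}(b) applies.
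\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
We have $\sI\le p+1/n\le2p$, so Theorem~\ref{thm:equiv} gives sensitivity for $t\gg p$.

For stability, we use the Wegner and Minami estimates of \cite[Theorems 2 and 3]{PSSS}. They state that, for a deterministic matrix plus a direct sum of independent normalized GOE or GUE blocks of total dimension $n$, the number $\mathcal N$ of eigenvalues in an interval of length $a$ satisfies
\[ \EE\mathcal N\le Cna,\qquad\EE\mathcal N(\mathcal N-1)\le(Cna)^2. \]
By Definition~\ref{def:cell}, $H$ is $\sqrt{\kappa/2}$ times such a direct sum plus an independent matrix, so both bounds hold for $H$.

Fix $\epsilon\in(0,1)$, and take $\eta=\epsilon/n$ and $D=2\epsilon$ in Theorem~\ref{thm:stab}. Cover $I$ by $O(1/\eta)$ intervals of length $2\eta$ with left endpoints spaced $\eta$ apart. This shows that the expected number of pairs of distinct eigenvalues in $I$ within distance $\eta$ is at most $C\epsilon n$. Since $\Lambda_\eta\le1$ always,
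\[ m\,\mathbf P(\Lambda_\eta\ge2\Lambda_0)\le C\epsilon n,\qquad m\,\mathbf E\Lambda_\eta\le p(n+C\epsilon n)+1\le Cpn. \]
The expected number of eigenvalues in $I\setminus I_D$ is also at most $C\epsilon n$. Therefore
\[ \frac1n\EE\sum_{\lambda_\alpha\in I}(1-Q_\alpha)\le C\big(\epsilon+tn^2p/\epsilon^2\big), \]
which proves stability for $t\ll1/(n^2p)$.

The band matrix is cellular with $\kappa=1/3$ and $\nu=W$. The delocalization theorem and the entrywise local law of Yau and Yin \cite{YY} give the following for every $\epsilon>0$, each with failure probability smaller than any power of $n$:
\begin{itemize}
\item $\|v_\alpha\|_\infty^2\le n^{-1+\epsilon/2}$ for all $\lambda_\alpha\in I$;
\item $\Gamma(E+\ii\eta)\le2$, uniformly in $E\in I$ and $n^{-1+\epsilon}\le\eta\le1$.
\end{itemize}
The first estimate lets us take $p=n^{-1+\epsilon/2}$ above, and also gives $\sI_4\le2p$. The second, with the deterministic bound $\Gamma\le1/\eta$, verifies the hypothesis of Theorem~\ref{thm:resamp}(a) for $t\ge n^{-1+\epsilon}$.
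\end{proof}

\appendix
\section{Marton's coupling: Proof of Lemma~\ref{lem:transport}(b)}\label{app:marton}

Let $\pi_i$ be the law of $\xi_i$. Let $f_i$ be the density, with respect to $\pi_i$, of the conditional law of $\zeta_i$ given $\zeta_1,\dots,\zeta_{i-1}$. Draw the pairs $(\xi_i,\zeta_i)$ in order, each from the maximal coupling of $\pi_i$ and $f_i\pi_i$.

Given the earlier pairs and $\xi_i$, the probability that $\xi_i\ne\zeta_i$ is $(1-f_i(\xi_i))_+$. Conditioning also on the later coordinates of $\xi$ does not change this, since they are independent of the first $i$ pairs. Given the earlier pairs and $\zeta_i$, the probability is $(1-1/f_i(\zeta_i))_+$. Conditioning also on the later coordinates of $\zeta$ does not change this, since their conditional law depends only on $\zeta_1,\dots,\zeta_i$.

By Jensen's inequality, the $i$th term in the lemma is at most
\[ \EE\int\big((1-f_i)_+^2+f_i(1-1/f_i)_+^2\big)d\pi_i\le2\,\EE\int(f_i\log f_i-f_i+1)\,d\pi_i. \]
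Here we used $f\log f-f+1\ge(f-1)^2/(2\max\{1,f\})$, which follows from Taylor's theorem. By the chain rule, the right sides sum to twice the relative entropy of $\zeta$ with respect to $\xi$. This is at most $2\log(1/\gamma)$.\qed

\end{document}
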